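\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\n}[1]{\Vert #1\Vert}
\newcommand{\nn}[1]{|\!|\!| #1|\!|\!|}
\newcommand{\lra}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

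\title[The Exact Well-posedness Range for Boltzmann]{The Exact Range of Local Well-posedness for the Cutoff Boltzmann Equation in Weighted Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the spaces $L_v^{2,r}H_x^s$ in which the Boltzmann equation with kernel $|u-v|^\ga\bb(\cos\theta)$ is locally well-posed. For $d\ge2$, $-d<\ga\le1$, integrable $\bb$ and real $s,r$, well-posedness holds if and only if
$-\frac d2<\ga\le\frac12$, $s>\max\{\frac{d-1}2,-\ga\}$, $r\ge0$ and $r>\frac{d-1}2+\ga$.
In this range the solution map is Lipschitz. In every other case, endpoints included, uniform continuity fails for nonnegative solutions forward in time, and the two-sided flow exhibits norm inflation near every datum.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{eq:B}
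(\partial_t+v\cdot\nabla_x)f=Q(f,f),\qquad f(0,x,v)=f_0(x,v),
\end{equation}
for a real-valued function $f(t,x,v)$, where $x,v\in\R^d$ and $d\ge2$. The Boltzmann operator is $Q=Q^+-Q^-$, with
\begin{align*}
Q^+(f,g)&=\int_{\R^d}\int_{\Sp}f(v^*)g(u^*)B(u-v,\om)\,d\om\,du,\\
Q^-(f,g)&=fA[g],\qquad A[g](v)=\int_{\R^d}\int_{\Sp}g(u)B(u-v,\om)\,d\om\,du,
\end{align*}
and
\[
v^*=v+(\om\cdot(u-v))\om,\qquad u^*=u-(\om\cdot(u-v))\om .
\]
We take
\begin{equation}\label{eq:kernel}
B(u-v,\om)=|u-v|^\ga\,\bb(\cos\theta),\qquad \cos\theta=\frac{u-v}{|u-v|}\cdot\om,\qquad -d<\ga\le1 .
\end{equation}
This covers all soft potentials, Maxwellian molecules, and hard potentials up to hard spheres. Our only assumption on the angular factor is
\begin{equation}\label{eq:cutoff}
\bb\ge0,\qquad 0<\int_{\Sp}\bb(e\cdot\om)\,d\om<\infty\quad (e\in\Sp),
\end{equation}
which is weaker than Grad's bound $\bb(\cos\theta)\le C|\cos\theta|$. The data belong to $L_v^{2,r}H_x^s$, with norm
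\[
\n{f}_{s,r}=\n{\lra{\nabla_x}^s\lra v^rf}_{L^2_{x,v}} .
\]
The scalings of \eqref{eq:B} single out the exponents $s=\frac{d-2}2$ and $r=\frac{d-2}2+\ga$.

Energy methods give local solutions when $s>\frac d2$; see for example \cite{AMUXY}. T.~Chen, Denlinger and Pavlovi\'c \cite{CDP} reached $s>\frac{d-1}2$ by a space-time estimate of Klainerman--Machedon type \cite{KM}. They treat kernels bounded by $C\lra{u-v}^\ga$, using polynomial weights $r>d$ when $0\le\ga<\frac12$, and exponential weights that decrease in time when $\frac12\le\ga\le1$. They also state, without details, that $r>\frac{d-1}2$ suffices for bounded kernels. X.~Chen and Holmer \cite{CH} discovered that for the constant kernel in dimension three the solution map is not uniformly continuous just below $s=1$. Hence the threshold is not the one given by scaling.

The work closest to ours is that of X.~Chen, Shen and Zhang \cite{CSZ}. For $d=2,3$ and $\frac{1-d}2\le\ga\le0$, under Grad's bound, they prove well-posedness for $s>\frac{d-1}2$, $r=s+\ga$. They also prove failure of uniform continuity for $0\le s<\frac{d-1}2$, $r=\max\{0,s+\ga\}$. More recently, X.~Chen, Guo, Shen and Zhang \cite{CGSZ} obtained this failure for three-dimensional hard spheres with $0\le s<1$ and Gaussian weights. For small-data global results at low regularity see \cite{CSZglobal,HLPZ,N}, and for the torus see \cite{BSTW}.

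These results do not decide the endpoint $s=\frac{d-1}2$, the potentials $\ga<\frac{1-d}2$, the least admissible weight, or the largest $\ga$ for which polynomial weights suffice. We settle all of these questions in every dimension.

Let $S(t)f(x,v)=f(x-tv,v)$ and $\cD F(t)=\int_0^tS(t-\tau)F(\tau)\,d\tau$. Solutions are always solutions of the integral equation $f=S(t)f_0+\cD Q(f,f)$. A function $f$ on a compact time interval is called \emph{regular} if there is $\ka>0$ such that, for every $k$, the map $(t,v)\mapsto e^{\ka|v|^2}f(t,\cdot,v)$ is bounded and continuous with values in $H^k_x$.

\begin{definition}\label{def:lwp}
The problem \eqref{eq:B} is \emph{locally well-posed} in $L_v^{2,r}H_x^s$ if to every $R>0$ there correspond $T>0$ and a class $X$ with the following properties.
\begin{enumerate}
\item[(a)] Each datum with $\n{f_0}_{s,r}\le R$ has exactly one solution in $C([-T,T];L_v^{2,r}H_x^s)\cap X$. If $f_0\ge0$, then $f(t)\ge0$ for $t\ge0$.
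\item[(b)] The map $f_0\mapsto f$ is uniformly continuous from this ball to $C([-T,T];L_v^{2,r}H_x^s)$.
\item[(c)] The solution agrees with any regular solution having the same datum, as long as both are defined.
\end{enumerate}
\end{definition}

This is the notion used in \cite{CSZ}. Condition (c) only makes explicit that $X$ may not exclude smooth, rapidly decaying solutions.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $d\ge2$ and $s,r\in\R$, and assume \eqref{eq:kernel}--\eqref{eq:cutoff}. Then \eqref{eq:B} is locally well-posed in $L_v^{2,r}H_x^s$ if and only if
\begin{equation}\label{eq:range}
-\frac d2<\ga\le\frac12,\qquad s>\max\Big\{\frac{d-1}2,-\ga\Big\},\qquad r\ge0,\qquad r>\frac{d-1}2+\ga .
\end{equation}
More precisely, the following statements hold.
\begin{enumerate}
\item[$(1)$] Suppose that \eqref{eq:range} holds. Then one may take $T\sim\lra R^{-2}$ and
\[
X=\{f:(\partial_t+v\cdot\nabla_x)f\in L^1([-T,T];L_v^{2,r}H_x^s)\},
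\]
and the solution map is Lipschitz. If also $r>\frac d2+\ga$, the solution is unique in $L^\infty([-T,T];L_v^{2,r}H_x^s)$.
\item[$(2)$] Suppose that \eqref{eq:range} fails, and let $\delta>0$.
\begin{enumerate}
\item[(i)] For every $\la>0$ there are $t_0\in(0,\delta]$ and nonnegative regular solutions $f_1,f_2$ on $[0,t_0]$, with Schwartz data, such that
\[
\n{f_2(0)}_{s,r}=\la,\quad \n{f_1(0)-f_2(0)}_{s,r}\le\delta,\quad \n{f_1(t_0)-f_2(t_0)}_{s,r}\ge\frac\la2 .
\]
\item[(ii)] For every $f_*\in L_v^{2,r}H_x^s$ there are $t_0\in[-\delta,0)$ and a regular solution $f$ on $[t_0,0]$, with Schwartz datum, such that
\[
\n{f(0)-f_*}_{s,r}\le\delta,\qquad \n{f(t_0)}_{s,r}\ge\delta^{-1}.
\]
If $f_*\ge0$, one can take $f(0)\ge0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} contains the well-posedness and the ill-posedness ranges of \cite{CSZ}, and it places the endpoint $s=\frac{d-1}2$ on the ill-posed side. It was expected in \cite{CSZ} that the threshold $\frac{d-1}2$ requires $\ga\ge\frac{1-d}2$. The theorem confirms this: below that value the threshold is $-\ga$, and for $\ga\le-\frac d2$ no choice of $s,r$ works. On the hard side, polynomial weights suffice exactly up to $\ga=\frac12$ inclusive. The optimal weight is independent of $s$, and spatial smoothness cannot compensate for a smaller one.

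The equation is invariant under $f\mapsto-f(-t,-x,v)$, so (2)(ii) also gives norm inflation at positive times for signed data. By (2)(ii), the range \eqref{eq:range} is unchanged if (b) is weakened to continuity. By (2)(i), it is unchanged if one keeps (b) but considers only nonnegative data and positive times. We make no claim about making both modifications at once.

Unconditional uniqueness was first proved in \cite{CHq} for the kernel \eqref{eq:quantum} below, and then in \cite{CSZunique} for Maxwellian and soft potentials. The last assertion of (1) overlaps with those results. We give a short proof that applies to all the kernels in (1), including $0<\ga\le\frac12$. The restriction $r>\frac d2+\ga$ is natural, since otherwise the space contains positive functions with $A[f]\equiv\infty$.

The proof separates small and large relative velocities, and gives a more general statement. Let
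\begin{equation}\label{eq:kernel2}
B=\Phi(|u-v|)\,\bb(\cos\theta),\qquad \Phi(\rho)=\rho^\al1_{\{\rho\le1\}}+\rho^\ga1_{\{\rho>1\}},\qquad -d<\al,\ga\le1 .
\end{equation}

\begin{theorem}\label{thm:two}
For the kernel \eqref{eq:kernel2} with \eqref{eq:cutoff}, Theorem \ref{thm:main} holds with \eqref{eq:range} replaced by
\begin{equation}\label{eq:range2}
\al>-\frac d2,\quad \ga\le\frac12,\quad s>\max\Big\{\frac{d-1}2,-\al\Big\},\quad r\ge0,\quad r>\frac{d-1}2+\ga .
\end{equation}
\end{theorem}

One example is the three-dimensional kernel
\begin{equation}\label{eq:quantum}
B=\min\{|u-v|,|u-v|^{-1}\}\,\bb(\cos\theta),
\end{equation}
which models the kernel derived from quantum many-body dynamics in \cite{CHq}. For such kernels, well-posedness for $s>1$, $r=0+$ and ill-posedness for $s<1$ are proved in \cite{CHq,CSZ}. We obtain that neither endpoint can be included.

\begin{corollary}
For $d=3$ and the kernel \eqref{eq:quantum}, the problem \eqref{eq:B} is locally well-posed in $L_v^{2,r}H_x^s$ if and only if $s>1$ and $r>0$. In particular, it is ill-posed in $L^2_vH^s_x$ for every $s\in\R$.
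\end{corollary}

\subsection{Outline of the Paper}
We prove Theorem \ref{thm:two}. Theorem \ref{thm:main} is the case $\al=\ga$.

Section \ref{sec:wp} contains the positive part. As in \cite{KM,CDP}, the bilinear estimate comes from the space-time Fourier transform and the Cauchy--Schwarz inequality. Two further ingredients give the full range. The first is the correct size of the frequency integral at small relative velocity. The second is a weight inequality that holds uniformly in the collision angle and reduces the gain term to the same integral as the loss term.

Section \ref{sec:ip} contains the negative part. The basic mechanism is due to \cite{CH} and was developed in \cite{CSZ,CGSZ}: a background of small norm damps a second packet through the loss term. We construct the two pieces independently. In Section \ref{sec:test} we show that a packet supported on many thin spherical shells in velocity behaves as a test particle in \emph{any} regular solution. It remains to find solutions with small data and large optical depth. Section \ref{sec:back} does this in five cases, which exhaust the complement of \eqref{eq:range2}. Two of them use tubes through a point, as in \cite{CH,CSZ}, and the endpoints are reached by superposing many scales. A single stability lemma, proved in Section \ref{sec:stab}, turns all the approximate solutions into exact ones.

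Appendix \ref{app} collects the facts about collisions and the standard inequalities that we use.

\medskip
\noindent\textbf{Conventions.} The velocities $v^*,u^*$ are even in $\om$, so we may assume that $\bb$ is even. After multiplying $f$ by a constant, we may assume that the integral in \eqref{eq:cutoff} equals $1$. Thus $A[g]=\Phi(|\cdot|)*_vg$. We write $E^{s,r}=L_v^{2,r}H_x^s$, on which $S(t)$ is an isometry, and
\[
z=u-v,\qquad p=|\cos\theta|,\qquad q=\sqrt{1-p^2}.
\]
We denote by $\mu$ the law of $p$ under $\bb\,d\om$. It is a probability measure on the open interval $(0,1)$.

\section{Well-posedness}\label{sec:wp}

In this section we assume \eqref{eq:range2}.

\subsection{Bilinear Estimates for the Gain and Loss Terms}
By \eqref{eq:range2}, we can fix $\sigma\le s$ with $\max\{\frac{d-1}2,-\al\}<\sigma<\frac d2$. Set
\[
m(\rho)=\rho^{2\sigma-d}1_{\{\rho\le1\}}+\rho^{-1}1_{\{\rho>1\}} .
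\]

\begin{lemma}\label{lem:slab}
For $\tau\in\R$ and $z\ne0$,
\[
\int_{\R^d}\lra{\tau+\xi\cdot z}^{-2}\lra\xi^{-2s}\,d\xi\lesssim m(|z|).
\]
\end{lemma}

\begin{proof}
Let $\rho=|z|$ and $\nu=2\sigma-d+1\in(0,1)$. Replace $s$ by $\sigma$ and integrate over the directions orthogonal to $z$. This gives the bound $C\int_\R\lra{\tau+\rho y}^{-2}\lra y^{-\nu}dy$. The last integral is at most $\pi/\rho$. It is also at most
\[
\rho^{\nu-1}\int_\R\lra{\tau+y}^{-2}|y|^{-\nu}dy\lesssim\rho^{2\sigma-d}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:bil}
Let $(s_0,s_1,s_2)$ be one of $(s,s,s)$, $(0,0,s)$, $(0,s,0)$. Then
\begin{align}
\n{Q^\pm(S(t)f,S(t)g)}_{L^2([-1,1];E^{s_0,r})}&\lesssim\n f_{s_1,r}\n g_{s_2,r},\label{eq:bil}\\
\n{Q^\pm(S(t)|f|,S(t)|g|)}_{L^2([-1,1];E^{0,r})}&\lesssim\n f_{s_1,r}\n g_{s_2,r}.\label{eq:abs}
\end{align}
In particular, the collision integrals converge absolutely almost everywhere.
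\end{proposition}

\begin{proof}
We treat $Q^+$. For $Q^-$, replace $(v^*,u^*)$ by $(v,u)$ throughout.

First let $f,g$ be Schwartz functions, with Fourier transforms $\hat f,\hat g$ in $x$. Put $F_1=\lra\xi^{s_1}\lra v^r|\hat f|$ and $F_2=\lra\xi^{s_2}\lra v^r|\hat g|$. Up to a constant, the Fourier transform in $(t,x)$ of $e^{-|t|}Q^+(S(t)f,S(t)g)$ is
\[
H(\tau,\xi,v)=\iiint\lra\Omega^{-2}\,\Phi(|z|)\,\hat f(\xi_1,v^*)\,\hat g(\xi_2,u^*)\,\bb\,d\xi_1\,du\,d\om,
\]
where $\xi_2=\xi-\xi_1$ and $\Omega=\tau+\xi_1\cdot v^*+\xi_2\cdot u^*$. By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
\lra\xi^{2s_0}\lra v^{2r}|H|^2\le J(\tau,\xi,v)\iiint\lra\Omega^{-2}F_1(\xi_1,v^*)^2F_2(\xi_2,u^*)^2\,\bb\,d\xi_1\,du\,d\om,
\end{equation}
where
\[
J=\iiint\frac{\Phi(|z|)^2}{\lra\Omega^{2}}\,
\frac{\lra\xi^{2s_0}}{\lra{\xi_1}^{2s_1}\lra{\xi_2}^{2s_2}}\,
\frac{\lra v^{2r}}{\lra{v^*}^{2r}\lra{u^*}^{2r}}\,\bb\,d\xi_1\,du\,d\om .
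\]
For fixed $\om$, the map $(v,u)\mapsto(v^*,u^*)$ preserves Lebesgue measure and $\bb$. Hence the last integral in \eqref{eq:CS}, integrated in $(\tau,\xi,v)$, equals $\pi\n{F_1}_{L^2}^2\n{F_2}_{L^2}^2$. By Plancherel's theorem, it suffices to show that $J$ is bounded.

In all three cases the frequency quotient is $\lesssim\lra{\xi_1}^{-2s}+\lra{\xi_2}^{-2s}$. Moreover,
\[
\Omega=\tau+\xi\cdot u^*+\xi_1\cdot(v^*-u^*)=\tau+\xi\cdot v^*+\xi_2\cdot(u^*-v^*),
\]
and $|u^*-v^*|=|z|$. Lemma \ref{lem:slab} therefore gives
\[
J\lesssim\iint K(|z|)\frac{\lra v^{2r}}{\lra{v^*}^{2r}\lra{u^*}^{2r}}\,\bb\,du\,d\om,\qquad K=\Phi^2m .
\]
On the unit ball, $K(|z|)=|z|^{2\al+2\sigma-d}$ is integrable because $\sigma>-\al$. Outside it, $K(|z|)=|z|^{-(1-2\ga)}$, where $1-2\ga\ge0$ and $1-2\ga+2r>d$. So $J$ is bounded by Lemma \ref{lem:weight}, and \eqref{eq:bil} holds for Schwartz functions.

For general $f$, positivity of the Bessel kernel gives
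\[
|f|\le\lra{\nabla_x}^{-s_1}\big|\lra{\nabla_x}^{s_1}f\big| .
\]
This majorant has the same $E^{s_1,r}$ norm as $f$. It is a limit, in norm and almost everywhere, of nonnegative Schwartz functions. The same applies to $g$, so Fatou's lemma gives \eqref{eq:abs}. By \eqref{eq:abs}, the collision integral coincides with its continuous extension from Schwartz functions. This proves \eqref{eq:bil} in general.
\end{proof}

\subsection{Proof of Well-posedness}
Write $E=E^{s,r}$. For $T\le1$, let $X_T$ be the Banach space of functions $f=S(t)f(0)+\cD N_f$ on $[-T,T]$ with norm
\[
\n f_{X_T}=\n{f(0)}_E+\n{N_f}_{L^1_tE}.
\]
It embeds in $C([-T,T];E)$ with norm at most one.

For almost every $(x,v)$, the function $\tau\mapsto S(t-\tau)f(\tau)$ is absolutely continuous, with derivative $S(t-\tau)N_f(\tau)$. Apply the product rule at the velocities $(v^*,u^*)$ or $(v,u)$ and integrate against $B$. We obtain
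\begin{equation}\label{eq:product}
\begin{aligned}
Q^\pm(f,g)(t)={}&Q^\pm(S(t)f(0),S(t)g(0))
+\int_0^tQ^\pm\big(S(t-\tau)N_f(\tau),S(t-\tau)g(\tau)\big)\,d\tau\\
&+\int_0^tQ^\pm\big(S(t-\tau)f(\tau),S(t-\tau)N_g(\tau)\big)\,d\tau .
\end{aligned}
\end{equation}
The use of Fubini's theorem is justified by \eqref{eq:abs}. Minkowski's inequality, \eqref{eq:bil} and H\"older's inequality in time now give
\begin{equation}\label{eq:XT}
\n{Q^\pm(f,g)}_{L^1([-T,T];E)}\le C_1T^{1/2}\n f_{X_T}\n g_{X_T}.
\end{equation}

\begin{proof}[\textbf{Proof of part $(1)$}]
\textbf{Existence, uniqueness and Lipschitz continuity.} Choose $T\sim\lra R^{-2}$ with $T\le1$ and $C_1T^{1/2}R\le\frac1{16}$. By \eqref{eq:XT}, the map $f\mapsto S(t)f_0+\cD Q(f,f)$ preserves the ball of radius $2R$ in $X_T$ and has Lipschitz constant at most $\frac12$ there. Its fixed point is a solution, and two such fixed points satisfy $\n{f-g}_{X_T}\le2\n{f_0-g_0}_E$.

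Applying \eqref{eq:XT} on successive short intervals gives uniqueness in all of $X_T$, also on one-sided intervals. A regular solution has $Q(f,f)\in L^\infty_tE$, so it lies in this class. This proves (c).

\smallskip
\textbf{Nonnegativity.} Let $f_0\ge0$, and let $f$ be the solution. Set $h_1=S(t)f_0$, and let $h_{n+1}\in X_T$ solve the linear problem
\[
(\partial_t+v\cdot\nabla_x)h_{n+1}+h_{n+1}A[f]=Q^+(h_n,h_n),\qquad h_{n+1}(0)=f_0 .
\]
By \eqref{eq:XT} and induction, $h_{n+1}$ exists, $\n{h_{n+1}}_{X_T}\le2R$, and
\[
\n{h_{n+1}-f}_{X_T}\le\tfrac27\n{h_n-f}_{X_T}.
\]
We have $|f(t)|\le S(t)F$, where $F=|f_0|+\int_{-T}^T|S(-\tau)N_f(\tau)|\,d\tau\in E^{0,r}$. Applying \eqref{eq:abs} to a Gaussian and $F$ shows that $A[|f|]$ is locally integrable. It is therefore integrable along almost every characteristic. An integrating factor now gives $h_n\ge0$ on $[0,T]$ by induction. Hence $f\ge0$ on $[0,T]$.

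\smallskip
\textbf{Unconditional uniqueness.} Let $r>\frac d2+\ga$. Put $\ga_+=\max\{\ga,0\}$, $r'=r-\ga_+$ and $Y=E^{0,r'}$. Since $\ga\le\frac12$, the pair $(s,r')$ also satisfies \eqref{eq:range2}. We claim that
\begin{equation}\label{eq:fixedtime}
\n{Q^\pm(|f|,|f|)}_Y\lesssim\n f_E^2 .
\end{equation}
Let $F(v)=\lra v^r\n{f(\cdot,v)}_{L^4_x}$. Since $s>\frac d4$, we have $\n F_{L^2}\lesssim\n f_E$. By Minkowski's inequality, Cauchy--Schwarz and $\lra z\lesssim\lra{v^*}\lra{u^*}$,
\begin{multline*}
\lra v^{2r'}\n{Q^+(|f|,|f|)(\cdot,v)}_{L^2_x}^2\\
\lesssim\iint\frac{\Phi(|z|)^2}{\lra z^{2\ga_+}}\frac{\lra v^{2r'}}{\lra{v^*}^{2r'}\lra{u^*}^{2r'}}\,\bb\,du\,d\om\ \iint F(v^*)^2F(u^*)^2\,\bb\,du\,d\om .
\end{multline*}
The first factor is bounded by Lemma \ref{lem:weight}, because $2\al>-d$ and $(2\ga_+-2\ga)+2r'=2r-2\ga>d$. Integration in $v$ proves \eqref{eq:fixedtime} for $Q^+$. The proof for $Q^-$ is the same.

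Now let $f\in L^\infty_tE$ be a solution, and let $N=Q(f,f)$. By \eqref{eq:fixedtime}, $N\in L^\infty_tY$. Thus $f$ is continuous in $Y$, and its bound in $E$ holds at every time. The last two cases of Proposition \ref{prop:bil}, with weight $r'$, justify \eqref{eq:product} for $g=f$. It reads
\[
N=Q(S(t)f_0,S(t)f_0)+\mathcal LN,
\]
where, with $f$ fixed, $\mathcal L$ is the linear operator
\[
\mathcal LN(t)=\int_0^t\Big[Q\big(S(t-\tau)N(\tau),S(t-\tau)f(\tau)\big)+Q\big(S(t-\tau)f(\tau),S(t-\tau)N(\tau)\big)\Big]d\tau .
\]
By Proposition \ref{prop:bil}, on $[-T',T']$ this operator has norm $\lesssim (T')^{1/2}\n f_{L^\infty_tE}$ on both $L^1_tY$ and $L^1_tE$. For small $T'$, the first bound shows that
\[
N=\sum_{n\ge0}\mathcal L^nQ(S(t)f_0,S(t)f_0),
\]
and the second shows that this sum lies in $L^1_tE$. After finitely many repetitions we get $f\in X_T$, where uniqueness is known.
\end{proof}

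\section{Ill-posedness}\label{sec:ip}

The central quantity in this section is the \emph{optical depth} of a regular function $g$,
\[
D_g(t,x,v)=\int_0^tA[g](\tau,x+\tau v,v)\,d\tau .
\]
By dominated convergence in the variable $z$, it is continuous in $(t,v)$ with values in every $H^k_x$. Throughout, $I\subset[-1,1]$ is a compact interval with one endpoint at $0$. We fix a smooth function $\chi$ of $|y|$, used in any dimension, with $0\le\chi\le1$, $\chi=1$ for $|y|\le1$ and $\chi=0$ for $|y|\ge2$.

\subsection{Stability of Approximate Solutions}\label{sec:stab}
We use Gaussian weights that vary linearly in time. This is a classical device, which also appears in \cite{CDP,CGSZ}. We include an additional factor $w$, to be adapted to each construction. In this subsection, $\Phi$ may be any nonnegative function bounded by
\[
\widetilde\Phi(\rho)=\rho^\al1_{\{\rho\le1\}}+\rho^\ga .
\]

Given $\ka>0$ and a bounded continuous function $w>0$, set
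\[
M_t(v)=w(v)e^{-\ka(2-|t|)|v|^2}.
\]
We say that $w$ is \emph{admissible with constant $C_0$} if
\begin{equation}\label{eq:adm}
Q^\pm(M_t,M_t)\le C_0\lra vM_t\qquad\text{for }|t|\le1 .
\end{equation}
The weight $w=1$ is admissible, uniformly in $\Phi\le\widetilde\Phi$. Indeed, conservation of energy then gives $Q^\pm(M_t,M_t)=M_tA[M_t]$.

Let $Z$ be $L^\infty_x$, or $H^k_x$ with an integer $k>\frac d2$. For $\beta\ge0$ put
\[
\nn f_{Z,\beta}=\sup_{t\in I,\ v\in\R^d}e^{-\beta|t|}\frac{\n{f(t,\cdot,v)}_Z}{M_t(v)},\qquad \nn f_Z=\nn f_{Z,0}.
\]
For $\tau$ between $0$ and $t$ we have
\[
\lra vM_\tau=\lra ve^{-\ka|t-\tau||v|^2}M_t\le C_\ka|t-\tau|^{-1/2}M_t .
\]
Integrating in $\tau$, we obtain
\begin{equation}\label{eq:duhamel}
\nn{\cD F}_{Z,\beta}\lesssim_\ka\lra\beta^{-1/2}\,\nn{\lra v^{-1}F}_{Z,\beta}.
\end{equation}
The residual of an approximate solution $f_a$ is
\[
\Res(f_a)=f_a-S(t)f_a(0)-\cD Q(f_a,f_a).
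\]

\begin{lemma}[Stability]\label{lem:stab}
Given $Z,\ka,C_0,\Lambda$, there are $\ve_0,C>0$, depending only on these and on $d$, with the following property. Let $w$ be admissible with constant $C_0$. Let $f_a$ be regular on $I$, with $\nn{f_a}_{H^k}<\infty$ for all $k$, and suppose that
\[
\nn{f_a}_Z\le\Lambda,\qquad \ve:=\nn{\Res(f_a)}_Z\le\ve_0 .
\]
Then there is a regular solution $f$ on $I$ with $f(0)=f_a(0)$ and $\nn{f-f_a}_Z\le C\ve$.

Moreover, every regular solution on $I\subset[0,1]$ with nonnegative datum is nonnegative.
\end{lemma}

\begin{proof}
Since $Z$ is an algebra, \eqref{eq:adm} and \eqref{eq:duhamel} give
\begin{equation}\label{eq:alg}
\nn{\cD Q^\pm(f,g)}_{Z,\beta}+\nn{\cD Q^\pm(g,f)}_{Z,\beta}\lesssim\lra\beta^{-1/2}\nn f_Z\nn g_{Z,\beta}.
\end{equation}
In the same way, the product estimate \eqref{eq:tame} gives
\begin{equation}\label{eq:tameQ}
\nn{\cD Q^\pm(f,g)}_{H^k,\beta}\lesssim_k\lra\beta^{-1/2}\big(\nn f_{L^\infty}\nn g_{H^k,\beta}+\nn f_{H^k,\beta}\nn g_{L^\infty}\big).
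\end{equation}
Let $f^0=f_a$ and $f^{n+1}=S(t)f_a(0)+\cD Q(f^n,f^n)$. The iterates are regular, by dominated convergence in $(z,\om)$. The differences $e^n=f^{n+1}-f^n$ satisfy
\[
e^0=-\Res(f_a),\qquad e^n=\cD\big[Q(f^n,e^{n-1})+Q(e^{n-1},f^{n-1})\big].
\]
By \eqref{eq:alg}, we can choose $\beta$ so that $\nn{e^n}_{Z,\beta}\le\frac12\nn{e^{n-1}}_{Z,\beta}$ whenever $\nn{f^n}_Z$ and $\nn{f^{n-1}}_Z$ are at most $\Lambda+1$. Take $\ve_0=\frac12e^{-\beta}$. By induction,
\[
\nn{e^n}_Z\le2^{-n}e^\beta\ve,\qquad \nn{f^n-f_a}_Z\le2e^\beta\ve\le1 .
\]
Recall that $Z\subset L^\infty$. For each $k$, \eqref{eq:tameQ} with a large $\beta_k$ gives
\[
\nn{f^{n+1}}_{H^k,\beta_k}\le\nn{f_a}_{H^k}+\tfrac12\nn{f^n}_{H^k,\beta_k},
\]
so the iterates are bounded in this norm. A second application gives
\[
\nn{e^n}_{H^k,\beta_k}\le\tfrac12\nn{e^{n-1}}_{H^k,\beta_k}+O(2^{-n}).
\]
Thus the iterates converge in all these norms, and the limit is the required solution.

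Finally, let $f$ be a regular solution with $f(0)\ge0$, and let $f_-=\max\{-f,0\}$. Differentiating $f_-$ along characteristics, we find that for $t\ge0$
\[
f_-\le\cD\big[Q^+(f_-,|f|)+Q^+(|f|,f_-)+Q^-(f_-,|f|)\big].
\]
Use \eqref{eq:alg} with $Z=L^\infty$, $w=1$, $\ka$ small and $\beta$ large. It follows that $f_-=0$.
\end{proof}

In particular, taking $f_a=S(t)f_0$ and $I$ short, we see that every $f_0\in C_c^\infty$ has a regular solution for a short time in either direction.

\subsection{Sparse Test Particles}\label{sec:test}
We need velocity profiles of unit $L^2$ norm that have almost no effect on the surrounding gas. Concentration in a small ball, which is used in \cite{CSZ}, does not achieve this when $\al\le-\frac d2$. Thin concentric shells work for all our kernels.

\begin{lemma}\label{lem:sparse}
Let $\ka,\eta>0$ and let $U\subset\R^d$ be an open ball. There is $0\le\psi\in C_c^\infty(U)$ with $\n\psi_{L^2}=1$ such that, for all $v\in\R^d$,
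\begin{equation}\label{eq:sparse}
\iint\big[\psi(u)+\psi(v^*)+\psi(u^*)+\psi(v^*)\psi(u^*)\big]e^{-\ka|u|^2}B\,du\,d\om\le\eta\lra v .
\end{equation}
\end{lemma}

\begin{proof}
We have $\lra v^{-1}e^{-\ka|u|^2}B\le F_v(u,\om)$, where
\[
F_v(u,\om)=\lra v^{-1}\big(|z|^\al1_{\{|z|\le1\}}+|z|\big)\,\bb(\cos\theta)\,e^{-\ka|u|^2}.
\]
By continuity of translations, $v\mapsto F_v$ is continuous with values in $L^1(du\,d\om)$. The map $e\mapsto\bb(e\cdot\om)$ is continuous from $\Sp$ to $L^1(d\om)$. Hence, if $|v|\to\infty$ and $-v/|v|\to e$, then $F_v\to\bb(e\cdot\om)e^{-\ka|u|^2}$ in $L^1$. So the family $\{F_v\}$ is precompact in $L^1$.

Let $(j,k)\in\mathbb Z^2\setminus\{0\}$. Then
\[
j|v^*|^2+k|u^*|^2=\mathcal Q_\om(u)+c(v,\om),\qquad \mathcal Q_\om(u)=j(u\cdot\om)^2+k\big(|u|^2-(u\cdot\om)^2\big),
\]
where $c$ is independent of $u$. The quadratic form $\mathcal Q_\om$ is nonzero, so it pushes absolutely continuous measures forward to absolutely continuous measures. By the Riemann--Lebesgue lemma and dominated convergence,
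\[
\int_{\Sp}\Big|\int_{\R^d}F(u,\om)e^{in\mathcal Q_\om(u)}\,du\Big|\,d\om\to0\qquad(n\to\infty)
\]
for each $F\in L^1$. The left side is a seminorm bounded by $\n F_{L^1}$, so the convergence is uniform on precompact sets. Therefore
\begin{equation}\label{eq:RL}
\sup_v\Big|\iint F_v\,e^{in(j|v^*|^2+k|u^*|^2)}\,du\,d\om\Big|\to0 .
\end{equation}
The case $j=k$ gives the same conclusion for the phase $nj|u|^2$.

Fix $0\le\psi_0\in C_c^\infty(U)$ with $\n{\psi_0}_{L^2}=1$. Let $P\ge0$ be a $2\pi$-periodic trigonometric polynomial with mean square $1$ and mean $\bar P$. Normalized Fej\'er kernels show that $\bar P$ can be arbitrarily small. Put $\psi_n(v)=\psi_0(v)P(n|v|^2)$. Then $\n{\psi_n}_{L^2}\to1$, again by the Riemann--Lebesgue lemma.

Bound $\psi_0$ by its maximum, expand $P$, and apply \eqref{eq:RL} to the nonconstant terms. For large $n$, the left side of \eqref{eq:sparse} with $\psi_n$ in place of $\psi$ is at most $C(\bar P+\bar P^2)\lra v$, where $C$ is independent of $P$. Choose $P$ first, then $n$, and normalize $\psi_n$.
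\end{proof}

\begin{proposition}[Test particles]\label{prop:test}
Let $s,r\in\R$ and $\la,\ve>0$. Let $g$ be a regular solution on the interval $I$ with endpoints $0$ and $t_0$, and let $D_0=D_g(t_0,x_0,v_0)$ for some $(x_0,v_0)$. Then there are a ball $U\ni v_0$, a function $0\le h_0\in C_c^\infty(\R^d\times U)$ with $\n{h_0}_{s,r}=\la$, and regular solutions $f_1,f_2$ on $I$ with data $g(0)+h_0$ and $h_0$, such that
\[
\n{1_U(v)f_1(t_0)-e^{-D_0}S(t_0)h_0}_{s,r}+\n{f_2(t_0)-S(t_0)h_0}_{s,r}\le\ve .
\]
\end{proposition}

\begin{proof}
\textbf{Localization.} Let $\zeta(x,v)=e^{-D_g(t_0,x,v)}-e^{-D_0}$ and $\phi(x)=\chi(N(x-x_0))$, with $N\ge1$. Since $\zeta(x_0,v_0)=0$, we can write
\[
\zeta(x,v_0)\phi(x)=N^{-1}\chi_N(N(x-x_0)),
\]
with $\chi_N$ bounded in $C_c^\infty$. The functions $\hat\chi_N$ decay rapidly, uniformly in $N$, while $|\hat\chi|\gtrsim1$ on some ball $|\xi|\le c$. By rescaling,
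\[
\int_{|\xi|\le R}\lra{N\xi}^{2s}d\xi\lesssim R^{d+2|s|}\int_{|\xi|\le c}\lra{N\xi}^{2s}d\xi\qquad(R\ge1).
\]
It follows that $\n{\zeta(\cdot,v_0)\phi}_{H^s}\lesssim N^{-1}\n\phi_{H^s}$. Fix $N$ large, and then a ball $U\ni v_0$ so small that
\begin{equation}\label{eq:local}
\sup_{v\in U}\n{\zeta(\cdot,v)\phi}_{H^s}\le\frac\ve{4\la}\n\phi_{H^s},\qquad \n{1_Ug(t_0)}_{s,r}\le\frac\ve4 .
\end{equation}

\textbf{The approximate solution.} Fix $Z=H^k$ with $k>\max\{\frac d2,s\}$. Fix $\ka>0$ such that $\n{g(t,\cdot,v)}_{H^j}\lesssim_je^{-2\ka|v|^2}$ for all $j$. Let $0<\eta\le1$, and take $\psi$ from Lemma \ref{lem:sparse}. The implicit constants below are independent of $\eta$.

Let $h_0=c_\eta\phi(x)\psi(v)$, where $c_\eta\lesssim1$ is chosen so that $\n{h_0}_{s,r}=\la$. The function $h=S(t)(e^{-D_g(t)}h_0)$ solves $(\partial_t+v\cdot\nabla_x)h=-hA[g]$. Hence
\[
\Res(g+h)=-\cD\big[Q^+(g,h)+Q^+(h,g)+Q^+(h,h)-(g+h)A[h]\big].
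\]
With $G_t=e^{-\ka(2-|t|)|v|^2}$, we have $\n{g(t,\cdot,v)}_Z\lesssim G_t$ and $\n{h(t,\cdot,v)}_Z\lesssim\psi G_t$. Conservation of energy and \eqref{eq:sparse} give
\begin{gather*}
Q^+(G_t,\psi G_t)+Q^+(\psi G_t,G_t)+Q^+(\psi G_t,\psi G_t)\le\eta\lra vG_t,\\
A[\psi G_t]\le\eta\lra v .
\end{gather*}
Therefore $w=1+\psi$ is admissible with a constant independent of $\eta$. For this weight, $\nn{g+h}_Z\lesssim1$, and \eqref{eq:duhamel} gives $\nn{\Res(g+h)}_Z\lesssim\eta$.

\textbf{The exact solutions.} For small $\eta$, Lemma \ref{lem:stab} provides $f_1$ with
\[
\n{f_1(t_0)-g(t_0)-h(t_0)}_{s,r}\lesssim\eta\,\n{\lra v^r(1+\psi)G_{t_0}}_{L^2_v}\lesssim\eta .
\]
The same argument with $g$ replaced by $0$ provides $f_2$ with $\n{f_2(t_0)-S(t_0)h_0}_{s,r}\lesssim\eta$. By \eqref{eq:local},
\[
\n{h(t_0)-e^{-D_0}S(t_0)h_0}_{s,r}=\n{\zeta h_0}_{s,r}\le\frac\ve4 .
\]
Together with the second bound in \eqref{eq:local}, this proves the proposition once $\eta$ is small.
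\end{proof}

\subsection{Small Solutions with Large Optical Depth}\label{sec:back}

\begin{proposition}\label{prop:back}
Suppose that \eqref{eq:range2} fails. Let $0<\delta\le\frac12$, $L\ge1$ and $\iota\in\{1,-1\}$. There are a time $t_0$ with $0<\iota t_0\le\delta$, a regular solution $g$ between $0$ and $t_0$ with nonnegative Schwartz datum, and a point $(x_0,v_0)$, such that
\[
\n{g(0)}_{s,r}\le\delta,\qquad \iota D_g(t_0,x_0,v_0)\ge L .
\]
\end{proposition}

We first prove two lemmas. The first says that thin tubes through the origin evolve almost freely, whatever their amplitude. Set
\[
\mathcal C=\{v:|v|>1,\ v_1>0.9|v|\},\qquad x^\perp=x-\frac{x\cdot v}{|v|^2}\,v .
\]

\begin{lemma}[Thin tubes]\label{lem:tubes}
Let $\Gamma\subset\mathcal C$ be compact, $\Lambda>0$ and $\ve_n\to0$. Let $g_0^n\in C_c^\infty$ satisfy
\[
0\le g_0^n\le\Lambda1_\Gamma(v)1_{\{|x^\perp|\le\ve_n\}},
\]
and let $0\le\Phi_n\le\widetilde\Phi$. For large $n$, the equation with kernel $\Phi_n\bb$ has a regular solution $g^n$ on $I$ with datum $g^n_0$, and
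\[
\sup_{t,x,v}e^{|v|^2}|g^n-S(t)g_0^n|\to0 .
\]
\end{lemma}

\begin{proof}
Let $g_a=S(t)g_0^n$. It obeys the same bound as $g_0^n$, because $x^\perp$ is constant along characteristics. We apply Lemma \ref{lem:stab} with $w=1$, $\ka=1$ and $Z=L^\infty$. It suffices to show that $\nn{\cD Q^\pm(g_a,g_a)}_{L^\infty}\to0$.

Only pairs with $|z|\le\operatorname{diam}\Gamma$ contribute to $Q^\pm(g_a,g_a)$, so these functions are uniformly bounded. They are supported in a fixed annulus $c\le|v|\le C$. This is clear for $Q^-$. For $Q^+$, suppose that $v^*,u^*\in\Gamma$. Conservation of energy bounds $|v|$ from above. The identity $(v^*-v)\cdot(u^*-v)=0$ gives $v\cdot(v^*+u^*)\ge v^*\cdot u^*\ge\frac12$, which bounds $|v|$ from below.

Fix $\rho>0$. If $|x|\ge\rho$, then $g_a(t,x,\cdot)$ is supported in
\[
\{v\in\Gamma:\sin\angle(x,v)\le\ve_n/\rho\}.
\]
The measure of this set is at most some $m_n\to0$, independent of $(t,x)$. Let $\Psi(m)$ be the supremum of $\int_F\widetilde\Phi(|z|)\,dz$ over the sets $F\subset\{|z|\le\operatorname{diam}\Gamma\}$ with $|F|\le m$. The function $\Psi$ is bounded and tends to zero with $m$. By \eqref{eq:average}, for $|x|\ge\rho$ we have
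\[
Q^-(g_a,g_a)\le\Lambda^2\Psi(m_n),\qquad Q^+(g_a,g_a)\le\Lambda^2\int_0^1\Psi(p^{-d}m_n)\,d\mu(p).
\]
Both bounds tend to zero. A characteristic of speed at least $c$ spends a time at most $2\rho/c$ in $\{|x|<\rho\}$. Thus $\limsup_n\nn{\cD Q^\pm(g_a,g_a)}_{L^\infty}\lesssim\rho$, and $\rho$ is arbitrary.
\end{proof}

The second lemma concerns a profile for which all velocity scales between $\ve$ and $1$ contribute equally to the collision frequency. The loss term adds these contributions, whereas the gain term is asymptotically negligible.

\begin{lemma}[Slow particles]\label{lem:slow}
Let $-d<\al<0$ and $0<\ve<\frac12$. Put
\[
a=d+\al,\qquad \lra v_\ve=(\ve^2+|v|^2)^{1/2},\qquad W=\lra v_\ve^{-a},\qquad \ell=\ln(1/\ve).
\]
Take $w=W/\ell$ and $\ka=1$. Then, uniformly in $v$ and $|t|\le1$,
\[
A[M_t]\lesssim\lra v,\qquad Q^+(M_t,M_t)\le o(1)\lra vM_t\qquad(\ve\to0).
\]
In particular, $w$ is admissible with a constant independent of small $\ve$.
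\end{lemma}

\begin{proof}
Note that $0<a<d$. By the rearrangement inequality \eqref{eq:rearr},
\begin{equation}\label{eq:log}
\sup_y\int_{|z|\le1}|z|^\al W(y+z)\,dz=\int_{|z|\le1}|z|^\al W(z)\,dz\sim\ell .
\end{equation}
For $|z|>1$ we have
\begin{equation}\label{eq:far}
\Phi(|z|)e^{-|u|^2}\lesssim\lra ve^{-|u|^2/2}.
\end{equation}
These two bounds and $W(u)\le|u|^{-a}$ give the estimate for $A[M_t]$.

For the gain term, by conservation of energy it suffices to prove that
\begin{equation}\label{eq:gainW}
\iint W(v^*)W(u^*)e^{-|u|^2}B\,du\,d\om\le o(\ell)\lra vW(v).
\end{equation}
Applying \eqref{eq:weight} to the velocities divided by $\ve$, we get
\begin{equation}\label{eq:WW}
W(v^*)W(u^*)\lesssim W(v)\big(W(v^*/p)+W(u^*/q)\big).
\end{equation}
Fix $p_0\in(0,\frac12)$ and divide the domain of integration into three parts.

\emph{The region $|z|>1$.} Use \eqref{eq:far}, \eqref{eq:WW} and
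\[
W(y)e^{-|u|^2/2}\le e^{-|u|^2/2}+|y|^{-a}1_{\{|y|\le1\}},\qquad y=v^*/p\ \text{ or }\ y=u^*/q .
\]
By \eqref{eq:average}, this region contributes $O(\lra vW(v))$.

\emph{The region $|z|\le1$, $\min\{p,q\}<p_0$.} By \eqref{eq:WW}, \eqref{eq:average} and \eqref{eq:log}, the contribution is $\lesssim\ell\,\mu(\min\{p,q\}<p_0)\,W(v)$.

\emph{The region $|z|\le1$, $\min\{p,q\}\ge p_0$.} Conservation of energy gives $\max\{\lra{v^*}_\ve,\lra{u^*}_\ve\}\gtrsim\lra v_\ve+|z|$. Hence
\[
W(v^*)W(u^*)\lesssim(\lra v_\ve+|z|)^{-a}\big(W(v^*)+W(u^*)\big).
\]
By \eqref{eq:average}, we have to estimate
\[
\int_{\R^d}|z|^\al(\lra v_\ve+|z|)^{-a}W(v+cz)\,dz,\qquad p_0\le c\le1 .
\]
Where $|z|\le\frac12\lra v_\ve$, we have $W(v+cz)\lesssim W(v)$, and this part is $O(W(v))$. Elsewhere the integrand is $\lesssim p_0^{-a}(\lra v_\ve+|z|)^{-d}|z+v/c|^{-a}$. By \eqref{eq:rearr}, its integral is
\[
\lesssim p_0^{-a}\int_{\R^d}(\lra v_\ve+|z|)^{-d}|z|^{-a}dz\lesssim p_0^{-a}W(v).
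\]

Altogether, the left side of \eqref{eq:gainW} is
\[
\lesssim\big(\lra v+p_0^{-a}+\ell\,\mu(\min\{p,q\}<p_0)\big)W(v).
\]
Divide by $\ell$, let $\ve\to0$, and then let $p_0\to0$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:back}}]
At least one of the five cases below occurs. In the first four we take $t_0=\iota\delta$. In each case, the amplitude $\Lambda$ is fixed first, large in terms of $L$ and $\delta$.

\smallskip
\textbf{Case 1: $r<0$.} The function
\[
g=\Lambda\exp(-|v-v_0|^2-|x-tv|^2)
\]
is freely transported and is a Maxwellian in $v$ for each $(t,x)$. It is therefore a regular solution. We have
\[
A[g](t,tv_0,v_0)=\Lambda\int\Phi(|z|)e^{-(1+t^2)|z|^2}dz\gtrsim\Lambda,
\]
independently of $v_0$. Thus $\iota D_g(t_0,0,v_0)\ge L$ for large $\Lambda$. Since $r<0$, we have $\n{g(0)}_{s,r}\to0$ as $|v_0|\to\infty$.

\smallskip
\textbf{Case 2: $\ga>\frac12$.} Write $x=(x_1,x')$. For large $V$, let
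\[
g_0=\Lambda V^{-\ga}\chi(v)\chi(x_1/V)\chi(x').
\]
Then $\n{g_0}_{s,r}\lesssim\Lambda V^{\frac12-\ga}\to0$. Take $w=1$ and $\ka=1$. By \eqref{eq:alg}, $\nn{\Res(S(t)g_0)}_{L^\infty}\lesssim\Lambda^2V^{-2\ga}$. Lemma \ref{lem:stab} gives a regular solution $g$ with datum $g_0$ and
\[
|g-S(t)g_0|\lesssim\Lambda^2V^{-2\ga}e^{-|v|^2}.
\]
Let $v_0=Ve_1$. For $|t|\le\frac12$ and $|u|\le1$ we have $(S(t)g_0)(tv_0,u)=\Lambda V^{-\ga}$. Consequently
\[
A[g](t,tv_0,v_0)\ge c\Lambda-C\Lambda^2V^{1-2\ga}.
\]
So $\iota D_g(t_0,0,v_0)\ge L$ if $\Lambda$, and then $V$, are large.

\smallskip
In the next two cases we use data of the form
\begin{equation}\label{eq:tube}
g_0(x,v)=G(v)\,\chi\Big(\frac{x\cdot v}{|v|^2}\Big)\phi(x^\perp).
\end{equation}
Here $0\le G\in C_c^\infty(\mathcal C)$, and $\phi$ is smooth, radial and compactly supported, with $0\le\phi\le1$ and $\phi=1$ near $0$. For $|t|\le1$ we have $(S(t)g_0)(0,v)=G(v)$. Let $s_+=\max\{s,0\}$. Separating the directions parallel and orthogonal to $v$, and using $|v|\ge1$, we obtain
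\begin{equation}\label{eq:tubenorm}
\n{g_0}_{s,r}^2\lesssim\n\phi_{H^{s_+}(\R^{d-1})}^2\int G(v)^2|v|^{2r+1}dv .
\end{equation}

\textbf{Case 3: $s\le\frac{d-1}2$.} Fix $G$ supported in $|v|\le2$ with $\int|v|^\ga G\,dv=\Lambda$. In \eqref{eq:tube} take
\[
\phi_n(y)=\frac1n\sum_{j=n+1}^{2n}\chi(2^jy),
\]
which is supported in $|y|\le2^{-n}$. On $\R^{d-1}$,
\[
|\hat\phi_n(\xi)|\lesssim\frac1n\sum_{j=0}^{2n}2^{-j(d-1)}\lra{2^{-j}\xi}^{-d}\lesssim\frac1n\lra\xi^{1-d}\lra{2^{-2n}\xi}^{-1}.
\]
Hence $\n{\phi_n}^2_{H^{(d-1)/2}(\R^{d-1})}\lesssim1/n$, and the data tend to zero in $E^{s,r}$ by \eqref{eq:tubenorm}. Lemma \ref{lem:tubes} gives regular solutions with $A[g^n](t,0,0)\to\Lambda$ uniformly in $t$. Thus $\iota D_{g^n}(t_0,0,0)\to\Lambda\delta>L$.

\smallskip
\textbf{Case 4: $r\le\frac{d-1}2+\ga$.} Choose $\zeta\in C_c^\infty(\mathcal C)$ with $0\le\zeta\le1$. The number $J=\int\zeta|v|^{-d}dv$ can be made arbitrarily large. The function $G=\Lambda J^{-1}\zeta|v|^{-d-\ga}$ satisfies
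\[
\int|v|^\ga G\,dv=\Lambda,\qquad \int G^2|v|^{d+2\ga}dv\le\frac{\Lambda^2}J .
\]
For $V\ge1$, let $\Phi_V(\rho)=V^{-\ga}\Phi(V\rho)$. It equals $\rho^\ga$ for $\rho>1/V$. For $\rho\le1/V$, it is at most $\rho^\ga$ if $\al\ge\ga$, and at most $\rho^\al$ if $\al<\ga$. Thus $\Phi_V\le\widetilde\Phi$.

Apply Lemma \ref{lem:tubes} with the kernel $\Phi_V\bb$ and the datum \eqref{eq:tube} with $\phi=\chi(V\,\cdot)$. For large $V$ it gives a regular solution $\tilde g$. The function
\[
g(t,x,v)=V^{-d-\ga}\,\tilde g(t,x/V,v/V)
\]
is a regular solution for the original kernel, and uniformly in $t$,
\[
A[g](t,0,0)=\int\Phi_V(|u|)\,\tilde g(t,0,u)\,du\to\Lambda\qquad(V\to\infty).
\]
The datum of $g$ has the form \eqref{eq:tube}, with $\phi=\chi$ and velocity profile $V^{-d-\ga}G(v/V)$. Since $2r+1\le d+2\ga$, \eqref{eq:tubenorm} gives
\[
\n{g(0)}_{s,r}^2\lesssim\int V^{-2d-2\ga}G(v/V)^2|v|^{d+2\ga}dv\le\frac{\Lambda^2}J,
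\]
uniformly in $V$. Choose $\Lambda>L/\delta$, then $J$, and finally $V$.

\smallskip
\textbf{Case 5: $\al\le-\frac d2$, or $\frac{d-1}2<s\le-\al$.} Here $\al<0$, and we use the notation of Lemma \ref{lem:slow}. Put $\varrho(v)=1$ if $\al\le-\frac d2$, and $\varrho(v)=\lra v_\ve$ otherwise. Let
\[
g_0(x,v)=\Lambda\,w(v)\chi(v)\chi(x/\varrho(v)).
\]
In the first alternative, $2a\le d$. In the second, $\n{\chi(\cdot/\varrho)}_{H^s}^2\lesssim\varrho^{d+2\al}$ for $|v|\le2$. So in both,
\[
\n{g_0}_{s,r}^2\lesssim\frac{\Lambda^2}{\ell^2}\int_{|v|\le2}\lra v_\ve^{-d}dv\lesssim\frac{\Lambda^2}\ell\to0\qquad(\ve\to0).
\]
For $|t|,|u|\le1$ we have $(S(t)g_0)(0,u)=\Lambda w(u)$. By \eqref{eq:log},
\begin{equation}\label{eq:lower}
A[S(t)g_0](0,0)\ge c\Lambda,
\end{equation}
with $c>0$ independent of $\ve$.

Let $g_a$ solve the loss-only equation $(\partial_t+v\cdot\nabla_x)g_a=-g_aA[g_a]$ with datum $g_0$, for $\iota t\ge0$. For the unknown $S(-t)g_a$, this is an ordinary differential equation with a continuous quadratic right side in each space $C(\{|v|\le2\};H^k_x)$, $k>\frac d2$. Its solution satisfies
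\[
g_a=S(t)\big(e^{-D_{g_a}(t)}g_0\big)\ge0 .
\]
By \eqref{eq:tame} and Gronwall's inequality, $g_a$ continues as a regular function as long as it is bounded. In particular, it continues as long as
\[
\Theta(t)=\sup_{x\in\R^d,\ |v|\le2}\iota D_{g_a}(t,x,v)
\]
is bounded. The function $\Theta$ is continuous and nondecreasing in $|t|$, and $\Theta(0)=0$. While $\Theta\le L+1$, we have
\[
e^{-L-1}S(t)g_0\le g_a\le e^{L+1}S(t)g_0,
\]
and then \eqref{eq:lower} gives $\Theta(t)\ge ce^{-L-1}\Lambda|t|$. Fix $\Lambda$ with $ce^{-L-1}\Lambda\delta>L+1$. Then $\Theta(t_0)=L+1$ for some $t_0$ with $0<\iota t_0\le\delta$.

Between $0$ and $t_0$, the norm $\nn{g_a}_{L^\infty}$ is bounded independently of $\ve$. Also $\Res(g_a)=-\cD Q^+(g_a,g_a)$, so $\nn{\Res(g_a)}_{L^\infty}\to0$ by Lemma \ref{lem:slow} and \eqref{eq:duhamel}. Lemma \ref{lem:stab} gives a regular solution $g$ with datum $g_0$ and $\nn{g-g_a}_{L^\infty}\to0$. Since $A[M_t]\lesssim\lra v$, we have $D_g-D_{g_a}\to0$ uniformly for $|v|\le2$. For small $\ve$, there is thus a point at which $\iota D_g(t_0,x_0,v_0)\ge L$.
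\end{proof}

\subsection{Proof of Ill-posedness}

\begin{proof}[\textbf{Proof of part $(2)$}]
We may assume that $\delta\le\frac12$.

(i) Apply Proposition \ref{prop:back} with $\iota=1$ and $L=2$, and then Proposition \ref{prop:test} with $\ve=\la/4$. The solutions $f_1,f_2$ are nonnegative by Lemma \ref{lem:stab}. Their data differ by $g(0)$, whose norm is at most $\delta$. Since $D_0\ge2$,
\[
\n{f_1(t_0)-f_2(t_0)}_{s,r}\ge\n{1_U(f_1-f_2)(t_0)}_{s,r}\ge(1-e^{-2})\la-\frac\la4\ge\frac\la2 .
\]

(ii) Choose $\tilde f_0\in C_c^\infty$ within $\delta/3$ of $f_*$, nonnegative if $f_*$ is. It has a regular solution $\tilde f$ on some interval $[-\delta',0]$ with $\delta'\le\delta/3$. Apply Proposition \ref{prop:back} with $\iota=-1$ and with $\delta'$ in place of $\delta$. Then apply Proposition \ref{prop:test} with $\la=\delta/3$ and $\ve=1$. Now $D_0\le-L$. If $L$ is large, we obtain a regular solution $f_1$ on $[t_0,0]$ with $f_1(0)\ge0$, $\n{f_1(0)}_{s,r}\le2\delta/3$, and
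\[
\n{f_1(t_0)}_{s,r}\ge\frac{e^L\delta}3-1\ge\delta^{-1}+1+\sup_t\n{\tilde f(t)}_{s,r}.
\]

It remains to superpose $f_1$ and $\tilde f$. Let $f_1^y(t,x,v)=f_1(t,x-y,v)$ and $f_a=\tilde f+f_1^y$. Then
\[
\Res(f_a)=-\cD\big[Q(\tilde f,f_1^y)+Q(f_1^y,\tilde f)\big].
\]
Take $w=1$, $\ka$ small, and $Z=H^k$ with $k>\max\{\frac d2,s\}$. The functions $\tilde f(t,\cdot,v)/M_t(v)$ and $f_1(t,\cdot,v)/M_t(v)$ are continuous in $(t,v)$ with values in $Z$, and tend to zero as $|v|\to\infty$. They therefore form a precompact subset of $Z$. For $\phi_1,\phi_2$ in a precompact subset of $Z$, we have $\n{\phi_1\,\phi_2(\cdot-y)}_Z\to0$ uniformly as $|y|\to\infty$.

By \eqref{eq:adm} and \eqref{eq:duhamel}, it follows that $\nn{\Res(f_a)}_Z\to0$, while $\nn{f_a}_Z$ stays bounded. For large $|y|$, Lemma \ref{lem:stab} gives a regular solution $f$ with $f(0)=f_a(0)$ and $\n{f(t_0)-f_a(t_0)}_{s,r}\le1$. This solution has the required properties.
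\end{proof}

Part (2)(i) is incompatible with conditions (b) and (c) of Definition \ref{def:lwp}. This completes the proofs of Theorems \ref{thm:two} and \ref{thm:main}.

\begin{remark}
Suppose that $s\le\max\{\frac{d-1}2,-\al\}$ or $\al\le-\frac d2$. Then Case 3 or Case 5 applies, and the data in (2)(i) can be taken with support in $|v|\le3$. They are therefore bounded and close to each other even with a Gaussian weight, while the solutions separate in the unweighted norm of $L^2_vH^s_x$. This is the strong-to-weak instability proved in \cite{CGSZ} for hard spheres with $d=3$ and $0\le s<1$. It thus holds for soft potentials, and at the endpoint, as well.
\end{remark}

\appendix
\section{Collision Geometry and Time-independent Estimates}\label{app}

The vectors $v^*-v$ and $u^*-v$ are orthogonal, and
\[
|v^*-v|=p|z|,\quad |u^*-v|=q|z|,\quad |u^*-v^*|=|z|,\quad |v^*|^2+|u^*|^2=|v|^2+|u|^2 .
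\]

\begin{lemma}\label{lem:geom}
For fixed $v$ and measurable $H\ge0$,
\begin{equation}\label{eq:average}
\iint H(|z|,p,v^*)\,\bb\,du\,d\om=\int_0^1\int_{\R^d}H(|z|,p,v+pz)\,dz\,d\mu(p).
\end{equation}
The same holds with $u^*$ and $v+qz$ in place of $v^*$ and $v+pz$. Moreover, for $0<p<1$,
\begin{equation}\label{eq:weight}
\frac{\lra v}{\lra{v^*}\lra{u^*}}\le\frac3{\lra{v^*/p}}+\frac3{\lra{u^*/q}} .
\end{equation}
\end{lemma}

\begin{proof}
A simultaneous rotation of $z$ and $\om$ preserves $\bb\,dz\,d\om$, $|z|$ and $p$, and it rotates $v^*-v$. Averaging over rotations, we may replace $H(|z|,p,v^*)$ by the mean of $H(|z|,p,\cdot)$ over the sphere of radius $p|z|$ about $v$. Integration in $\om$ and polar coordinates in $z$ then give \eqref{eq:average}. The argument for $u^*$ is identical.

If $p\le q$, then $q\ge2^{-1/2}$, and
\[
\lra v\le\lra{v^*}+p|u^*-v^*|\le2\lra{v^*}+p\lra{u^*}\le3\big(q\lra{v^*}+p\lra{u^*}\big).
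\]
If $q\le p$, the same bound follows from $\lra v\le\lra{u^*}+q|u^*-v^*|$. Divide by $\lra{v^*}\lra{u^*}$, and use $p\lra{y/p}\le\lra y$ and $q\lra{y/q}\le\lra y$.
\end{proof}

\begin{lemma}\label{lem:weight}
Let $r\ge0$, $\nu\ge0$ and $\nu+2r>d$. Let $K\ge0$ be such that $K(|z|)$ is integrable on $|z|\le1$ and $K(\rho)\lesssim\rho^{-\nu}$ for $\rho>1$. Then
\[
\sup_v\iint K(|z|)\frac{\lra v^{2r}}{\lra{v^*}^{2r}\lra{u^*}^{2r}}\,\bb\,du\,d\om<\infty .
\]
The same holds with $(v,u)$ in place of $(v^*,u^*)$.
\end{lemma}

\begin{proof}
Both integrals are $\lesssim\sup_y\int K(|z|)\lra{y+z}^{-2r}dz$. This is immediate for $(v,u)$, and it follows from Lemma \ref{lem:geom} for $(v^*,u^*)$. The part $|z|\le1$ is bounded by assumption. For $|z|>1$, use
\[
\lra z^{-\nu}\lra{y+z}^{-2r}\le\lra z^{-\nu-2r}+\lra{y+z}^{-\nu-2r}.\qedhere
\]
\end{proof}

We have also used two standard inequalities. The first is the product estimate \cite[Appendix A]{T}
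\begin{equation}\label{eq:tame}
\n{fg}_{H^k}\lesssim_k\n f_{L^\infty}\n g_{H^k}+\n f_{H^k}\n g_{L^\infty},\qquad k\ge0 .
\end{equation}
The second is a case of the rearrangement inequality \cite[Theorem 3.4]{LL}. If $F,G\ge0$ are radial and nonincreasing, then
\begin{equation}\label{eq:rearr}
\int_{\R^d}F(z)G(y+z)\,dz\le\int_{\R^d}F(z)G(z)\,dz\qquad\text{for all }y\in\R^d .
\end{equation}

\end{document}
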